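# Scheduling Matchings via Incentives: Simultaneous Design-and-Play Keeps Every Queue Short

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrier-sense multiple access (CSMA) lets the links of a network share a medium without exchanging messages. With well-tuned attempt rates it supports every feasible load. For the unmodified protocol, however, the known queue bounds on arbitrary topologies either grow exponentially with the network or cover only a fraction of the capacity region. We remove this trade-off for primary interference, where the feasible schedules are the matchings of a graph. We treat attempt rates as incentives and adjust them in a single loop while the links play. A link uses only its own arrivals and its own airtime, and knows neither the graph nor the load. At any load $1-\varepsilon$, the expected queue of every link falls below a constant that depends only on $\varepsilon$, after a time polynomial in the number of links. The constant is independent of the size and the degrees of the graph. On bipartite graphs, including input-queued switches, it is $O(\varepsilon^{-8})$, and the transient is polynomial in $1/\varepsilon$ as well.

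## 1 Introduction

Many networks must decide, again and again, which of several conflicting links may transmit. A central scheduler can support every feasible load by repeatedly choosing a schedule of maximum weight [26], but this takes global information. Random access needs much less. In CSMA, a link waits for a random time and then transmits, provided that it hears no conflicting link. Suitable attempt rates make this rule support any load in the interior of the capacity region [10, 21].

The goal of this paper is to tune those rates so that all queues stay short, however large the network is. The problem has two levels. At the lower level, the links play a game whose long-run behavior is a Gibbs distribution on schedules. At the upper level, a designer chooses the log attempt rates, which act as rewards for transmitting, so that this distribution serves the traffic.

The designer's gradient depends on the lower-level equilibrium, and reaching that equilibrium can take exponentially long. Slow equilibration also starves links, so it produces long queues even when the rates are correct. For general conflict graphs the difficulty is unavoidable: under standard complexity assumptions, no efficient scheduler keeps queues polynomially bounded throughout the capacity region [24]. That obstruction does not apply to *primary interference*, where two links conflict exactly when they share an endpoint. Yet the existing polynomial guarantees for CSMA give up part of the capacity region, assume a geometric topology, or change the protocol.

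**Contribution.** We address the following question: *under primary interference, can plain CSMA, tuned from local observations, support every feasible load on every graph with queues that do not grow with the network?*

We show that it can. Let $m$ be the number of links and $1-\varepsilon$ the load. For a single algorithm with no inputs, we prove the following.

- On every bipartite graph, the expected queue of each link is $O(\varepsilon^{-8})$ at all times after $\mathrm{poly}(m,1/\varepsilon)$ slots. It is at most $\mathrm{poly}(m,1/\varepsilon)$ at all times.
- On every graph, it is at most $c(\varepsilon)$ after $\mathrm{poly}(m,c(\varepsilon))$ slots, for an explicit function $c$.

To our knowledge, even a bound polynomial in $m$ was not previously known for CSMA on all such graphs at all loads below capacity.

The method is the simultaneous design-and-play scheme of Liu et al. [17]. The designer substitutes the current play for the equilibrium in its gradient, moves more slowly than the players, and uses a vanishing uniform perturbation to stay away from the boundary. We combine it with a design objective whose solution leaves every vertex idle for a fixed fraction of time. This idleness bounds the attempt rates, which in turn bounds the relaxation time of the game independently of its size.

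**Organization.** Section 2 reviews earlier work and Section 3 sets up the problem. Section 4 gives the algorithm, and Section 5 states its guarantees on bipartite graphs. Section 6 treats general graphs. Section 7 solves an example and lists the limitations of our results. All proofs are in the appendices.

**Notation.** A matching is identified with its indicator vector. Superscripts index links and subscripts index time. We write $\mathbf 1$ for the all-ones vector and $\triangle$ for symmetric difference. The letter $C$ denotes an absolute constant that may change from line to line. Appendix A lists the main symbols.

## 2 Related work

**Single-loop design.** Liu et al. [17] update incentives and strategies together in games with a strongly stable equilibrium, building on two-timescale bilevel optimization [7]. Their lower level is mirror descent and ours is a Markov chain, so we use their scheme but none of their theorems. Gradient steps driven by a chain that is never run to equilibrium go back to Younes [27]. We control the resulting bias through the Poisson equation, as in [1].

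**Adaptive CSMA.** Jiang and Walrand [10] tune CSMA by gradient descent on a log-partition function. They also propose a service margin that shrinks as a link becomes more aggressive, and our objective is a variant of theirs. Convergence has been proved with growing update intervals [12] and with parameters confined to a bounded set [18]. Queue-based rules are throughput optimal on every conflict graph [21, 23], but their analysis uses mixing bounds that are exponential in the network size.

**Delay of CSMA.** On conflict graphs of bounded degree, Jiang et al. [11] obtain polynomial queue bounds, and Subramanian and Alanyali [25] obtain size-independent ones. Both results cover a fraction of the capacity region. Size-independent bounds at all loads are known for modified protocols on geometric networks [19, 22]. Interleaving many copies of the chain gives constant *asymptotic* delay on general topologies [15, 16], but the number of copies depends on the network and the transient can be exponentially long. For some conflict graphs outside our model, the delay of CSMA provably grows very quickly with the size of the network [2, 28]. We use one chain on an arbitrary graph and bound the transient.

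**Random matchings.** Three ingredients come from the theory of the monomer–dimer model.

- Heilmann and Lieb [6] proved that vacancies on opposite sides of a bipartite graph are positively correlated.
- Kahn and Kayll [13] proved that the activities are bounded when the marginals lie in a shrunken matching polytope. Lemma 6.1 is an explicit version of their result for our objective.
- Jerrum and Sinclair [9] introduced the canonical paths used in Appendix E. Relaxation bounds with optimal dependence on the size of the graph are due to Chen, Liu and Vigoda [4] and, with polynomial dependence on the degree, to Chen et al. [3].

We prove the forms that we need, including a weighted relaxation bound in which the degree does not appear.

## 3 Problem Formulation

**Network.** Let $G=(V,E)$ be a finite simple graph with $m=|E|$ links. The feasible schedules are the matchings of $G$. Their convex hull $\Lambda$ is the capacity region, and no scheduler can support arrival rates outside it [5, 26].

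Slot $k\ge1$ is the time interval $[k,k+1)$. At its start, $A_k^e\in\{0,1\}$ units of work arrive at link $e$. Let $M(t)$ be the matching of active links at time $t$. An active link serves work at unit rate, and sends dummy traffic if its queue is empty. The airtime and the queue of link $e$ are therefore
$$
S_k^e=\int_k^{k+1}1\{e\in M(t)\}\,dt,\qquad Q_{k+1}^e=\max\{Q_k^e+A_k^e-S_k^e,\,0\},\qquad Q_1^e=0 .
$$

**Example 3.1 (Input-queued switch).** An $N\times N$ crossbar is the graph $K_{N,N}$. A rate matrix lies in $(1-\varepsilon)\Lambda$ exactly when every row sum and every column sum is at most $1-\varepsilon$.

**Example 3.2 (Wireless network).** Suppose that each node has one transceiver and that nearby links use orthogonal channels. Then $G$ is the connectivity graph, which may have odd cycles and large degrees.

**Random-Access Game.** Link $e$ has an incentive $\theta^e\in\mathbb R$ and an activity $z^e=\exp(\theta^e)$. If both of its endpoints are uncovered, it becomes active at rate $z^e$. Once active, it stops at rate $1$. This is the standard idealized CSMA chain, and we write $L_\theta$ for its generator. It is reversible with respect to
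$$
\pi_\theta(M)=\exp\langle\theta,M\rangle/Z(\theta),
$$
which is the long-run distribution of logit play when link $e$ earns $\theta^e$ for transmitting. The equilibrium service rates are $s^e(\theta)=\pi_\theta(e\in M)$, and $s=\nabla\log Z$.

**Incentive Design.** Each link must choose its own incentive in every slot, using only the slot number and its own past arrivals and airtimes. The aim is to keep $\mathbb E\,Q_k^e$ small for every link.

## 4 Algorithm

### 4.1 Designer's Objective

Short queues require service rates that exceed the arrival rates by a margin. The links do not know how much spare capacity there is, so the margin must adjust itself. For a rate vector $p$ with positive entries, define
$$
F_p(\theta)=\log Z(\theta)-\langle p,\theta\rangle+\sum_{e\in E}(p^e)^2\exp(-\theta^e).
$$

**Lemma 4.1.** *Let $\delta\in(0,1)$ and let $p\in(1-\delta)\Lambda$ have positive entries. Then $F_p$ has a unique minimizer $\theta_*(p)$. Its activities $z_*$ satisfy*
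$$
s^e(\theta_*(p))=p^e+(p^e)^2/z_*^e,\qquad z_*^e\ge 3p^e/2 . \tag{1}
$$
*If $G$ is bipartite, then also $z_*^e\le 8p^e/\delta^2$.*

*Proof.* See Appendix B.1. ∎

The relative margin in (1) is $p^e/z_*^e$. It is small where the medium is crowded, so the links never use up all of the spare capacity.

### 4.2 Single-Loop Update

The gradient of $F_p$ involves the equilibrium rate $s^e(\theta)$. We replace it with the airtime just observed, and we replace $p$ with the empirical arrival rate plus a vanishing uniform term.

> **Algorithm 1: Simultaneous design-and-play for CSMA**
>
> Set $\alpha_k=k^{-3/4}$, $\nu_k=k^{-1/1000}$, $\theta_1=0$ and $M(1)=\varnothing$.
>
> **For** $k=1,2,\dots$, each link $e$ does the following.
>
> 1. *Play.* Continue CSMA for one slot with incentive $\theta_k^e$, and record $A_k^e$ and $S_k^e$.
> 2. *Mix.* Set $p_k^e=k^{-1}\sum_{j\le k}A_j^e+\nu_k$.
> 3. *Design.* Set $d_k^e=p_k^e+(p_k^e)^2\exp(-\theta_k^e)-S_k^e$. Let $\theta_{k+1}^e$ be the projection of $\theta_k^e+\alpha_kd_k^e$ onto $[\log\nu_{k+1},-\log\nu_{k+1}]$.

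**Remark 4.2.** The chain is never restarted, and the designer never waits for it to mix. The term $\nu_k$ plays the role of the mixing step in [17]. It keeps the target away from the boundary, so our bounds do not depend on the smallest arrival rate.

## 5 Convergence Analysis

**Assumption 5.1.** The arrivals $A_k^e$ are independent Bernoulli variables with means $\lambda^e$, independent of the CSMA clocks. For some $\varepsilon\in(0,1)$ we have $\lambda\in(1-\varepsilon)\Lambda$.

**Assumption 5.2.** The graph $G$ is bipartite.

The load condition covers the whole interior of the capacity region and allows zero rates. Assumption 5.2 is removed in Section 6. Its only use is to give, through Lemma 4.1, a number $\kappa\ge2/\varepsilon$ such that
$$
\exp(\theta_*^e(p))\le(\kappa-1)\,p^e\quad\text{for all }e\text{ and all positive }p\in(1-\varepsilon/2)\Lambda. \tag{2}
$$
In this section we take $\kappa=33/\varepsilon^2$.

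Both theorems below rest on a relaxation bound for the lower level. The relaxation time is the inverse of the spectral gap of $L_\theta$.

**Lemma 5.3.** *On any graph, let $K=1+\max_{v}\sum_{e\ni v}z^e$. The relaxation time of the CSMA chain is at most $32K^3$.*

*Proof.* See Appendix E. ∎

### 5.1 Convergence of the Incentives

As in [17], we measure the distance to the solution of the perturbed problem. In both theorems, $C_0$ is a sufficiently large absolute constant.

**Theorem 5.4.** *Under Assumptions 5.1 and 5.2, for every $n\ge(C_0m\kappa)^{1000}$, Algorithm 1 satisfies*
$$
\|\theta_n-\theta_*(\lambda+\nu_n\mathbf 1)\|_2\le n^{-1/10}
$$
*with probability at least $1-\exp(-n^{1/1000}/2)$.*

*Proof.* See Appendix C. ∎

### 5.2 Queue Lengths

**Theorem 5.5.** *Under Assumptions 5.1 and 5.2, for every link $e$ and every $n\ge(C_0m\kappa)^{2000}$, Algorithm 1 satisfies*
$$
\mathbb E\,Q_n^e\le66\kappa^4=O(\varepsilon^{-8}).
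$$
*Moreover, $\mathbb E\,Q_n^e\le(C_0m\kappa)^{2000}$ for all $n\ge1$.*

*Proof.* See Appendix D. ∎

For the switch of Example 3.1, every queue eventually has mean $O(\varepsilon^{-8})$, uniformly in $N$ and in the rate matrix.

## 6 Extensions to Non-Bipartite Networks

With odd cycles, two adjacent vertices may each be idle often, yet almost never at the same time. The slack in the odd-set constraints limits this effect.

**Lemma 6.1.** *In the setting of Lemma 4.1, let $G$ be arbitrary and let $\ell=\lceil4/\delta\rceil$. Then $z_*^e\le2\ell^{3\cdot2^\ell}p^e$ for every link $e$.*

*Proof.* See Appendix B.2. ∎

**Theorem 6.2.** *Let $G$ be any graph and let Assumption 5.1 hold. Then the bounds of Theorems 5.4 and 5.5, as stated in terms of $\kappa$, hold for the same algorithm with $\kappa=3\ell^{3\cdot2^\ell}$ and $\ell=\lceil8/\varepsilon\rceil$.*

*Proof.* Lemma 6.1 with $\delta=\varepsilon/2$ gives (2). Appendices C and D use no other property of the graph. ∎

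## 7 A Worked Example

Let $G$ be a star with $\sum_ep^e=1-\delta$, and let $h$ be the equilibrium probability that no link is active. Then $s^e=z_*^eh$. By (1), the ratio $y=z_*^e/p^e$ solves $yh=1+1/y$, so it is the same for all links. Substituting $h=1-(1-\delta)(1+1/y)$ gives
$$
y=\frac{2-\delta+\sqrt{4+\delta^2}}{2\delta}\in\Bigl[\frac{3}{2\delta},\frac2\delta\Bigr].
$$
In heavy traffic the links thus claim about half of the spare capacity, whatever their number, without knowing $\delta$.

**Limitations.** The exponents in the transient are not optimized and are far too large for practice. The algorithm uses a common slot counter and decreasing steps, so stability here means uniformly bounded expected queues. We bound queue lengths, and the corresponding bound on the delay at link $e$ carries a factor $1/\lambda^e$. We do not know whether a polynomial dependence on $1/\varepsilon$ is possible on non-bipartite graphs.

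## A Notations

| Category | Symbol | Meaning |
|---|---|---|
| Game | $\pi_\theta$, $s^e(\theta)$, $L_\theta$ | equilibrium, service rate, generator |
| | $h_v$ | probability that $v$ is uncovered |
| | $r(u,v)$ | probability that $u$ and $v$ are both uncovered |
| Designer | $F_p$, $\theta_*(p)$ | objective and its minimizer |
| Algorithm | $\alpha_k$, $\nu_k$, $d_k$ | step size, mixing level, update direction |
| Analysis | $\kappa$ | the constant in (2) |
| | $\mathcal F_k$ | history up to time $k$, excluding the arrivals $A_k$ |

## B Detailed Discussions on the Equilibrium

For a link $e=uv$, write $r^e=r(u,v)$. Deleting $e$ from the matchings that contain it gives $s^e=z^er^e$.

**Lemma B.1.** *For any activities and any distinct vertices $u,v,w$,*
$$
h_v\,r(u,w)\le r(u,v)+r(v,w). \tag{3}
$$
*If $G$ is bipartite and $u,v$ lie on opposite sides, then $r(u,v)\ge h_uh_v$.*

*Proof.* Draw $M$ and $M'$ independently from $\pi_\theta$. Exchange them on the component of $M\triangle M'$ that contains $v$, if there is one. This map is an involution that preserves the product measure, so the resulting first matching $\widetilde M$ has law $\pi_\theta$.

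Suppose that $M'$ misses $v$. Then $\widetilde M$ misses $v$, and the component, if present, is a path that starts at $v$ with an edge of $M$. A vertex missed by $M$ is also missed by $\widetilde M$, unless it is the other end of this path. In that case the path ends with an edge of $M'$ and has even length.

If $M$ misses $u$ and $w$, then $\widetilde M$ misses at least one of them, which proves (3). If $u$ and $v$ lie on opposite sides of a bipartite graph, no even path joins them. So whenever $M$ misses $u$ and $M'$ misses $v$, the matching $\widetilde M$ misses both. ∎

### B.1 Proof of Lemma 4.1

Write $\theta=\theta_+-\theta_-$ for the positive and negative parts. Since subsets of matchings are matchings,
$$
\log Z(\theta)\ge\max_M\langle\theta_+,M\rangle\ge\langle p,\theta_+\rangle/(1-\delta).
$$
Hence $F_p(\theta)\ge\delta\langle p,\theta_++\theta_-\rangle$, and $F_p$ is coercive. It is strictly convex, so it has a unique minimizer. The first-order condition is the identity in (1).

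All quantities below are evaluated at this minimizer. With $y=z_*^e/p^e$, the inequality $z_*^e\ge s^e$ reads $y\ge1+1/y$. Thus $y\ge3/2$.

Next, $(p^e)^2/z_*^e=(p^e)^2r^e/s^e\le p^er^e$, because $p^e\le s^e$. Therefore
$$
s^e\le p^e(1+r^e),\qquad z_*^e=s^e/r^e\le2p^e/r^e. \tag{4}
$$
Sum the first inequality over the links at a vertex $v$ and use $r^e\le h_v$. This gives $1-h_v\le(1-\delta)(1+h_v)$, so
$$
h_v\ge\delta/2\quad\text{for all }v. \tag{5}
$$
If $G$ is bipartite, Lemma B.1 gives $r^e\ge\delta^2/4$, and (4) completes the proof. ∎

### B.2 Proof of Lemma 6.1

By (4), it suffices to show that $r(u,v)\ge\ell^{-3\cdot2^\ell}$ for every link $uv$. Call a vertex set $U$ *$\eta$-exclusive* if $r(x,x')\le\eta$ for all distinct $x,x'\in U$.

*Claim.* If $U$ is $\eta$-exclusive with $2\le|U|<\ell$ and $0<\eta\le\ell^{-4}$, then $U$ can be enlarged by one vertex to an $\ell^3\sqrt\eta$-exclusive set.

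Put $\zeta=\ell^2\sqrt\eta\le1$. Suppose, for a contradiction, that every link $e$ leaving $U$ has $r^e>\zeta$. Then $z_*^e\le s^e/\zeta$ for these links, so their activities sum to at most $1/\zeta$ at each vertex of $U$.

Call $x\in U$ *exposed* if it is not covered by a link inside $U$. Deleting the links that cover two given exposed vertices leaves both uncovered. So they are both exposed with probability at most $\eta(1+1/\zeta)^2\le4\ell^{-4}$. Hence at least two vertices are exposed with probability at most $2/\ell^2\le\delta/8$. The number of exposed vertices has the parity of $|U|$, which leaves two cases.

- If $|U|$ is even, an uncovered vertex of $U$ forces two exposed vertices. Then $h_x\le\delta/8$ for $x\in U$, contradicting (5).
- If $|U|$ is odd, the expected number of active links inside $U$ is at least $(1-\delta/8)(|U|-1)/2$. By (4) and $p\in(1-\delta)\Lambda$, it is at most $(1+\eta)(1-\delta)(|U|-1)/2$. These bounds are incompatible because $\eta\le\delta/256$.

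So some link $xw$ with $x\in U$ and $w\notin U$ has $r(x,w)\le\zeta$. For every other $x'\in U$, (3) and (5) give
$$
r(x',w)\le(2/\delta)(\eta+\zeta)\le\ell^3\sqrt\eta.
$$
This proves the claim.

Start from $\{u,v\}$ with $\eta_2=r(u,v)$, and apply the claim for as long as possible. The set of size $j$ is $\eta_j$-exclusive, where
$$
\ell^{-6}\eta_j=(\ell^{-6}\eta_2)^{2^{-(j-2)}}.
$$
If the size reaches $\ell$, then inclusion–exclusion and (5) give $1\ge\ell\delta/2-\ell^2\eta_\ell/2$, so $\eta_\ell\ge2/\ell^2$. In every case the process stops at some $j\le\ell$ with $\eta_j>\ell^{-4}$. It follows that $\eta_2\ge\ell^{-10\cdot2^{\ell-2}}\ge\ell^{-3\cdot2^\ell}$. ∎

## C Proof of Theorem 5.4

Fix $n$ and put $B=1/\nu_n$. Thus $n=B^{1000}$ and $B\ge C_0m\kappa$. Constants denoted by $C$ do not depend on $C_0$.

For $j\le n$, all activities lie in $[1/B,B]$, and $|d_j^e|\le2+4B\le6B$. The projection intervals grow with time, so
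$$
\|\theta_j-\theta_k\|_\infty\le6B(j-k)\alpha_k\qquad(k\le j\le n). \tag{6}
$$
We first state two lemmas.

**Lemma C.1.** *If $\|\theta\|_\infty\le\log B$, then from any initial matching the chain with generator $L_\theta$ is within total variation distance $\exp(B^2-t/(32B^6))$ of $\pi_\theta$ at time $t$.*

**Lemma C.2.** *Let $e\in E$ and let $k,T\ge1$ be integers with $k+T\le n$. With probability at least $1-2\exp(-B)$,*
$$
\Bigl|\frac1T\sum_{j=k}^{k+T-1}S_j^e-s^e(\theta_k)\Bigr|\le CB^{11}\bigl(T^{-1/2}+T\alpha_k\bigr).
$$

*Proof of Theorem 5.4.* Put $p=\lambda+\nu_n\mathbf 1$. Since $\mathbf 1/m\in\Lambda$ and $m\nu_n\le\varepsilon/2$, we have $p\in(1-\varepsilon/2)\Lambda$. Write $\theta_*=\theta_*(p)$.

By (1) and (2), the activities of $\theta_*$ lie in $[3/(2B),\kappa]$. Hence $\theta_*$ lies in the projection box at all times $j\ge n/2$. On the box $\|\theta\|_\infty\le\log B$, the last term of $F_p$ gives $\nabla^2F_p\succeq B^{-3}I$. With $\Delta_k=\|\theta_k-\theta_*\|_2^2$, this yields
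$$
\langle\nabla F_p(\theta_k),\theta_k-\theta_*\rangle\ge B^{-3}\Delta_k\qquad(k\le n). \tag{7}
$$

*The good event.* Let $T=\lfloor n^{1/2}\rfloor$. Consider the $\lfloor n^{3/8}\rfloor$ consecutive windows of $T$ slots that end at time $n$. They lie in $[n-n^{7/8},n]$. By Lemma C.2, Hoeffding's inequality and a union bound, both of the following hold with probability at least $1-\exp(-B/2)$.

- The bound of Lemma C.2 holds for every link in every window.
- Every empirical arrival rate at every time $j\in[n/2,n]$ is within $n^{-1/4}$ of its mean.

We work on this event. In the windows, $0\le\nu_j-\nu_n\le n/j-1\le2n^{-1/8}$, so $\|p_j-p\|_\infty\le3n^{-1/8}$.

*One window.* Take a window starting at $k$, and put $\alpha=\alpha_k\le2n^{-3/4}$. For $j$ in the window,
$$
d_j^e+\partial_eF_p(\theta_k)=(p_j^e-p^e)+\bigl[(p_j^e)^2\exp(-\theta_j^e)-(p^e)^2\exp(-\theta_k^e)\bigr]+\bigl(s^e(\theta_k)-S_j^e\bigr).
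$$
By (6), the first two terms are at most $CBn^{-1/8}+CB^2n^{-1/4}$ in absolute value. The window average of the third is at most $CB^{11}n^{-1/4}$ in absolute value. So the average $\bar d$ of the $d_j$ satisfies
$$
\|\bar d+\nabla F_p(\theta_k)\|_2\le CB^2n^{-1/8}. \tag{8}
$$

Projection does not increase the distance to $\theta_*$, so
$$
\Delta_{j+1}\le\Delta_j+2\alpha_j\langle d_j,\theta_j-\theta_*\rangle+\alpha_j^2\|d_j\|_2^2.
$$
Sum this over the window, replacing $\alpha_j$ by $\alpha$ and $\theta_j$ by $\theta_k$. The errors are controlled by
$$
\|d_j\|_2\le6B^2,\quad\|\theta_j-\theta_*\|_2\le B,\quad|\alpha_j-\alpha|\le2\alpha n^{-1/2},\quad\|\theta_j-\theta_k\|_2\le12B^2n^{-1/4}.
$$
We obtain
$$
\Delta_{k+T}\le\Delta_k+2\alpha T\langle\bar d,\theta_k-\theta_*\rangle+C\alpha TB^4n^{-1/4}.
$$
Now apply (7), (8) and the inequality $2x\sqrt{\Delta_k}\le B^{-3}\Delta_k+B^3x^2$. This gives
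$$
\Delta_{k+T}\le(1-\alpha TB^{-3})\Delta_k+\alpha TB^{-3}\cdot CB^{10}n^{-1/4}.
$$

*All windows.* Each $\alpha TB^{-3}$ is at most $1$, and their sum over the windows is at least $n^{1/8}B^{-3}/4=B^{122}/4$. Therefore
$$
\Delta_n\le B^2\exp(-B^{122}/4)+CB^{-240}\le B^{-200}=n^{-1/5}. \qquad∎
$$

### C.1 Proof of Lemma C.1

We have $K\le1+mB\le B^2$, so Lemma 5.3 bounds the relaxation time $\tau$ by $32B^6$. Every matching has probability at least $(B(1+B))^{-m}\ge\exp(-B^2)$. For a reversible chain, the total variation distance at time $t$ is at most $\pi_{\min}^{-1}\exp(-t/\tau)$ [8, Chapter 20]. ∎

### C.2 Proof of Lemma C.2

Condition on $\mathcal F_k$. Define
$$
g(M)=\int_0^\infty\bigl(\mathbb P_M(e\in M(t))-s^e(\theta_k)\bigr)\,dt,
$$
where $\mathbb P_M$ refers to the chain with the fixed generator $L_{\theta_k}$. Then $-L_{\theta_k}g(M)=1\{e\in M\}-s^e(\theta_k)$. Lemma C.1 gives $\|g\|_\infty\le64B^8$.

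For the actual process, the variables
$$
\xi_j=g(M(j+1))-g(M(j))-\int_j^{j+1}L_{\theta_j}g(M(t))\,dt
$$
are martingale differences. The total jump rate is at most $mB\le B^2$, so $|\xi_j|\le CB^{10}$. By (6), for $j$ in the window,
$$
\|(L_{\theta_j}-L_{\theta_k})g\|_\infty\le2\|g\|_\infty\,mB\,\|\theta_j-\theta_k\|_\infty\le CB^{11}T\alpha_k.
$$
Summing over the window gives
$$
\sum_j\bigl(S_j^e-s^e(\theta_k)\bigr)=\sum_j\xi_j+g(M(k))-g(M(k+T))+\sum_j\int_j^{j+1}(L_{\theta_j}-L_{\theta_k})g(M(t))\,dt.
$$
By Azuma's inequality, $|\sum_j\xi_j|\le CB^{10}\sqrt{TB}$ with probability at least $1-2\exp(-B)$. Dividing by $T$ proves the lemma. ∎

## D Proof of Theorem 5.5

Fix a link $e$ and drop its superscript. Unrolling the queue recursion, as in [20], gives
$$
Q_n=\max_{0\le w<n}X_w,\qquad X_w=\sum_{i=n-w}^{n-1}(A_i-S_i). \tag{9}
$$
We first state a Kingman-type bound [14] for fixed incentives.

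**Lemma D.1.** *Suppose that the incentives are fixed and that the schedule is stationary, with relaxation time $\tau$. If link $e$ has service rate $s$ and arrival rate $\lambda<s$, then $\mathbb E\,Q_k\le(1+2\tau)s/(s-\lambda)$ for all $k$.*

*Proof of Theorem 5.5.* The second assertion follows from the first and from $Q_n\le n$. For the first, put $B=n^{1/1000}$, so that $\sqrt B\ge C_0m\kappa$. Theorem 5.4 then applies at every time $k\in[\sqrt n,n]$. Let $T=\lceil B^{30}\rceil$ and $H=\lceil4BT\rceil\le5B^{31}$.

*Step 1: the distant past does not matter.* Let $k\in[\sqrt n,n-T]$. At $\theta_*(\lambda+\nu_k\mathbf 1)$, identity (1) shows that link $e$ has service rate at least $\lambda+1/B$. The partial derivatives of $s$ are covariances of indicators, so they are at most $1$ in absolute value. Theorem 5.4 therefore gives
$$
s(\theta_k)\ge\lambda+1/B-B^{-49}
$$
with probability at least $1-\exp(-\sqrt B/2)$.

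Consider the $T$ slots starting at $k$. By Lemma C.2, the average airtime is within $CB^{-4}$ of $s(\theta_k)$. By Hoeffding's inequality, the average arrival rate is at most $\lambda+B^{-2}$. These two statements fail with total probability at most $3\exp(-B)$. By a union bound, with probability at least $1-n^{-2}$,
$$
\sum_{i=k}^{k+T-1}(A_i-S_i)\le-\frac T{2B}\quad\text{for all }k\in[\sqrt n,n-T].
$$

On this event, let $w\ge H$, and tile the slots of $X_w$ from the right with such windows. Each slot left over contributes at most $1$.

- If $n-w\ge\sqrt n$, then $X_w\le T-(w-T)/(2B)<0$.
- Otherwise, $X_w\le\sqrt n+T-(n/2-T)/(2B)<0$.

Since $X_0=0$ and $Q_n\le n$, identity (9) gives
$$
\mathbb E\,Q_n\le\mathbb E\max_{w\le H}X_w+1/n. \tag{10}
$$

*Step 2: the recent past is almost stationary.* Let $k=n-2H$, $p=\lambda+\nu_k\mathbf 1$ and $\theta_*=\theta_*(p)$. The event in Theorem 5.4 at time $k$ belongs to $\mathcal F_k$. On that event, (6) gives $\|\theta_j-\theta_*\|_\infty\le3B^{-100}$ for all $j\in[k,n]$.

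Start a second schedule from $M(k)$ with the fixed incentives $\theta_*$, and couple the two as follows. Each link has a shared rate-$1$ stopping clock and a shared rate-$B$ attempt clock with uniform marks. An attempt is made when its mark is below the activity divided by $B$. The schedules can first differ only at a mark that falls between their two thresholds. On the event above, this happens before time $n$ with probability at most
$$
2H\cdot mB\cdot3B^{-100}\le30B^{-67}.
$$

The second schedule is independent of the arrivals from time $k$ onward. By Lemma C.1, at time $n-H$ it is within $\exp(B^2-H/(32B^6))$ of stationarity. Hence the law of $(A_i,S_i)_{n-H\le i<n}$ is within total variation distance $CB^{-67}$ of its law in the stationary system with incentives $\theta_*$.

*Step 3: the stationary system.* By (2), the activities of $\theta_*$ have $K\le\kappa$, so $\tau\le32\kappa^3$. By (1) and (2),
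$$
\frac s{s-\lambda}\le\frac s{s-p}=1+\frac{z_*}p\le\kappa.
$$
In the stationary system, $\max_{w\le H}X_w$ has the law of $Q_{H+1}$. By Lemma D.1, its mean is at most $65\kappa^4$. This maximum always lies in $[0,H]$, so Step 2 and (10) give
$$
\mathbb E\,Q_n\le65\kappa^4+CHB^{-67}+1/n\le66\kappa^4. \qquad∎
$$

### D.1 Proof of Lemma D.1

Let $g$ be the mean-zero solution of $-Lg(M)=1\{e\in M\}-s$, and put $g_k=g(M(k))$. The spectral gap gives $\mathbb E\,g_k^2\le\tau^2s$. Dynkin's formula gives
$$
\mathbb E[s-S_k\mid\mathcal F_k]=\mathbb E[g_{k+1}-g_k\mid\mathcal F_k].
$$
Also $\mathbb E(A_k-S_k)^2\le\lambda+s\le2s$. Squaring the queue recursion therefore yields
$$
\mathbb E\,Q_{k+1}^2\le\mathbb E\,Q_k^2+2s-2(s-\lambda)\mathbb E\,Q_k+2\mathbb E[Q_k(g_{k+1}-g_k)].
$$
Write
$$
Q_k(g_{k+1}-g_k)=Q_{k+1}g_{k+1}-Q_kg_k-(Q_{k+1}-Q_k)g_{k+1}.
$$
Since $|Q_{k+1}-Q_k|\le|A_k-S_k|$, the Cauchy–Schwarz inequality bounds the absolute mean of the last term by $2\tau s$. Thus $Y_k=Q_k^2-2Q_kg_k$ satisfies
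$$
\mathbb E\,Y_{k+1}-\mathbb E\,Y_k\le2(1+2\tau)s-2(s-\lambda)\mathbb E\,Q_k.
$$
We have $Y_1=0$ and $\mathbb E\,Y_k\ge-\mathbb E\,g_k^2\ge-\tau^2s$. So the Cesàro averages of $\mathbb E\,Q_k$ have limit superior at most $(1+2\tau)s/(s-\lambda)$. By (9) and stationarity, $\mathbb E\,Q_k$ is nondecreasing in $k$, and the bound holds for every $k$. ∎

## E Relaxation Time of the CSMA Chain

We prove Lemma 5.3. Write $\pi=\pi_\theta$. The Dirichlet form of the chain is
$$
\mathcal E(f)=\sum_W\pi(W)\sum_{e\in W}\bigl(f(W)-f(W-e)\bigr)^2,
$$
and we must show that $\operatorname{Var}_\pi f\le32K^3\mathcal E(f)$ for every $f$.

**Lemma E.1.** *Fix a matching $W$ and a vertex $v$, and draw $M$ from $\pi$. The component of $W\triangle M$ at $v$ has at most $4K-3$ edges in expectation.*

*Proof.* In any induced subgraph, a vertex $u$ is uncovered with probability at least $1/K$. Indeed, the partition functions satisfy
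$$
Z(G)=Z(G-u)+\sum_{uw\in E}z^{uw}Z(G-u-w)\le K\,Z(G-u).
$$
The component is covered by two alternating walks from $v$, one starting in $M$ and one starting in $W$. Along either walk, reveal the edges of $M$ one at a time. Given the revealed edges, the rest of $M$ has the Gibbs law on the graph with their endpoints deleted. So each new query ends the walk with probability at least $1/K$, and each walk contains at most $K-1$ edges of $M$ in expectation. A component with $j$ edges of $M$ has at most $2j+1$ edges. ∎

*Proof of Lemma 5.3.* Draw $I$ and $J$ independently from $\pi$.

*Step 1: one component at a time.* Condition on $I\cap J$ and $I\triangle J$. Each component $\Gamma$ of $I\triangle J$ is a path or an even cycle, and there are two ways to split it between $I$ and $J$. All choices have the same weight, so $I$ is a uniform point of a discrete cube and $J$ is its antipode.

For a function $\phi$ on the cube, let $x^{(i)}$ denote $x$ with coordinate $i$ flipped. The Fourier expansion gives
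$$
\mathbb E(\phi(x)-\phi(-x))^2=4\sum_{|U|\text{ odd}}\hat\phi(U)^2\le4\sum_U|U|\hat\phi(U)^2=\sum_i\mathbb E\bigl(\phi(x)-\phi(x^{(i)})\bigr)^2.
$$
Consequently,
$$
\operatorname{Var}_\pi f=\tfrac12\mathbb E(f(I)-f(J))^2\le\tfrac12\mathbb E\sum_\Gamma\bigl(f(I)-f(I\triangle\Gamma)\bigr)^2. \tag{11}
$$

*Step 2: unwinding a component.* List the edges of $\Gamma$ in order as $c_1,\dots,c_l$, starting with an edge of $I$ if $\Gamma$ is a cycle. Move from $I$ to $I\triangle\Gamma$ as follows. Remove $c_1$ if it belongs to $I$. Then, for each $c_j\in J$ in increasing order, remove $c_{j+1}$ if $j<l$, and add $c_j$.

Every intermediate set is a matching, and each edge $e\in\Gamma$ is toggled exactly once. Let $W(I,J,e)$ be the one of the two matchings at that step that contains $e$. By (11) and the Cauchy–Schwarz inequality,
$$
\operatorname{Var}_\pi f\le\tfrac12\sum_W\sum_{e\in W}\rho(W,e)\bigl(f(W)-f(W-e)\bigr)^2,\qquad\rho(W,e)=\sum\pi(I)\pi(J)|\Gamma|.
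$$
The last sum runs over the pairs with $e\in I\triangle J$ and $W(I,J,e)=W$, and $\Gamma$ is the component containing $e$. It remains to show that $\rho(W,e)\le64K^3\pi(W)$.

*Step 3: encoding.* Given such a pair, put $W'=I\triangle J\triangle W$. Then $I\cap J=W\cap W'$ and $I\triangle J=W\triangle W'$, and $I$ agrees with $W$ outside $\Gamma$. So $W$, $e$, $W'$ and the bit $1\{e\in I\}$ determine $(I,J)$.

The set $W'$ can fail to be a matching only at vertices of degree two in $\Gamma$ that $W$ leaves uncovered. With $e=c_j$, there are at most two such vertices.

- One lies between $c_{j+1}$ and $c_{j+2}$ if $e\in J$, and between $c_{j-2}$ and $c_{j-1}$ if $e\in I$. If it occurs, let $a$ be $c_{j+1}$ or $c_{j-1}$ respectively. This edge is adjacent to $e$.
- The other lies between $c_l$ and $c_1$, and occurs only for a cycle. If it occurs, let $b=c_l$.

Deleting $a$ and $b$, when present, turns $W'$ into a matching $W''$. Giving an absent edge the activity $1$, we have
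$$
\pi(I)\pi(J)=\pi(W)\pi(W'')z^az^b.
$$

Let $P_1$ be the component of $W\triangle W''$ at a fixed endpoint of $e$. If $a$ is present, let $P_2$ be the component at the endpoint of $a$ that is not on $e$. Otherwise let $P_2$ be empty. Then $|\Gamma|\le|P_1|+|P_2|+2$. If $b$ is present, then $P_1$ is a path and $b$ is incident to one of its ends.

Now sum over the encodings, in the following order.

1. For fixed $a$ and $W''$, the sum of $z^b$ over the choices of $b$ is at most $1+2(K-1)\le2K$.
2. For fixed $a$, Lemma E.1 gives $\sum_{W''}\pi(W'')(|P_1|+|P_2|+2)\le8K$.
3. The sum of $z^a$ over the choices of $a$ is at most $2K$.
4. The bit contributes a factor of $2$.

Hence $\rho(W,e)\le64K^3\pi(W)$, which proves the lemma. ∎
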